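\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pp}{\langle p\rangle}
\newcommand{\ppo}{\langle p_0\rangle}
\newcommand{\qq}{\langle q\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\fin}{f_{\rm in}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

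\title[Relativistic Landau equation without hydrodynamic bounds]{Regularity and decay for the relativistic Landau equation without hydrodynamic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large solutions of the spatially inhomogeneous relativistic Landau equation. A solution with rapidly decaying, non-vacuum initial data is shown to obey regularity and decay estimates of every order, provided one unweighted norm $L^\infty_{t,x}L^s_p$ with $3/2<s\le\infty$ is under control. No bound on the mass or energy density is used at positive times. We also show that vacuum is filled exactly in the forward light cone of the initial mass.

The proofs use Serre's compensated integrability twice: in a dispersive estimate that keeps energy from escaping to infinite momentum, and in a De Giorgi lemma that requires neither uniform ellipticity nor bounded coefficients.
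\end{abstract}

\maketitle

\section{Introduction}

The relativistic Landau equation, proposed by Beliaev and Budker \cite{BB}, describes Coulomb collisions in a plasma whose particles may move at nearly the speed of light. With that speed normalized to $1$, the density $f(t,x,p)\ge0$ of particles with position $x\in\R^3$ and momentum $p\in\R^3$ solves
\begin{equation}\label{e.main}
(\partial_t+\hat p\cdot\nabla_x)f=\nabla_p\cdot\int_{\R^3}\Phi(p,q)\big(f(q)\nabla_pf(p)-f(p)\nabla_qf(q)\big)\dd q .
\end{equation}
Here $\pp=\sqrt{1+|p|^2}$, $\hat p=p/\pp$, and $\Phi=\Lambda S$, where
\[
\gamma=\pp\qq-p\cdot q,\qquad \Lambda=\frac{\gamma^2(\gamma^2-1)^{-3/2}}{\pp\qq},\qquad
S=(\gamma^2-1)\Id-p\otimes p-q\otimes q+\gamma(p\otimes q+q\otimes p).
\]
The mass and energy densities are
\[
M_f(t,x)=\int_{\R^3}f\dd p,\qquad E_f(t,x)=\int_{\R^3}\pp f\dd p .
\]

It is not known whether large solutions of \eqref{e.main} stay smooth. Henderson, Snelson, Tarfulea, and Taskovi\'c \cite{HSTT} proved that they do if three bounds hold at all times and positions:
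\begin{equation}\label{e.old}
M_f\ge m_0,\qquad E_f\le E_0,\qquad f\le F_0 .
\end{equation}
They asked whether the $L^\infty_p$ norm can be replaced by a weaker one, pointing to the $L^{3/2+\delta}$ criterion for the classical equation \cite{SS}. They also asked whether vacuum is filled inside the light cone. We answer both questions affirmatively, and we show that the two hydrodynamic conditions in \eqref{e.old} can be dropped.

\subsection{Main results}

By a \emph{solution on $[0,T]$} we mean a continuous $f:[0,T]\times\R^6\to[0,\infty)$ that is $C^1$ in $(t,x)$ and $C^2$ in $p$ for $t>0$, satisfies \eqref{e.main}, and has $\pp^kf$ bounded for every $k$. The last requirement is only qualitative, and for rapidly decaying data it follows from \eqref{e.old} by \cite[Theorem 1.1]{HSTT}. We quantify the decay of $\fin=f(0)$ by
\begin{equation}\label{e.data}
\pp^k\fin\le M_k\qquad\text{for all }k>0 .
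\end{equation}
Our conditional assumption is that, for some $s>3/2$ and $K\ge1$,
\begin{equation}\label{e.H}
\int_{\{p\,:\,f(t,x,p)>K\}}f(t,x,p)^s\dd p\le K\qquad\text{for all }(t,x)\in[0,T]\times\R^3 .
\end{equation}
This is a bound in $L^s_p+L^\infty_p$. It follows from a bound on $\|f\|_{L^\infty_{t,x}L^s_p}$ for any one $s\in(3/2,\infty]$, and it imposes no decay in $p$. We call a constant \emph{admissible} if it depends only on $s$, $K$, an upper bound for $T$, finitely many of the $M_k$, and the parameters of the statement in which it appears.

We begin with decay.

\begin{theorem}\label{t:decay}
Let $f$ be a solution on $[0,T]$ satisfying \eqref{e.data} and \eqref{e.H}, and let $k>0$. There is an admissible $C$ such that:
\begin{enumerate}
\item[(a)] $\displaystyle\int_{B_1(x_0)}\int_{\R^3}\pp^kf(t,x,p)\dd p\dd x\le C$ for all $t\in[0,T]$ and $x_0\in\R^3$.
\item[(b)] If $f\le K$, then $\pp^kf\le C$ on $[0,T]\times\R^6$.
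\end{enumerate}
\end{theorem}

Part (b) says that the energy density of a bounded solution cannot blow up. For data satisfying \eqref{e.data}, the energy bound assumed in the polynomial and exponential decay estimates of \cite[Theorem 1.1]{HSTT} is therefore automatic.

Smoothing requires some mass. Given $\delta>0$ and $r_0\in(0,1]$, we say that $\fin$ has a \emph{$(\delta,r_0)$-core at $x_*$} if $\fin\ge\delta$ on $B_{r_0}(x_*)\times B_{r_0}(p_*)$ for some $|p_*|\le1/r_0$. The following is our main theorem.

\begin{theorem}\label{t:main}
Let $f$ be a solution on $[0,T]$ satisfying \eqref{e.data} and \eqref{e.H}. Assume one of the following:
\begin{enumerate}
\item[(i)] for some $\delta,r_0$ and $\rho\ge0$, every $x\in\R^3$ lies within distance $\rho$ of a point at which $\fin$ has a $(\delta,r_0)$-core;
\item[(ii)] $M_f\ge m_0>0$ on $[0,T]\times\R^3$, in which case we set $\rho=0$.
\end{enumerate}
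Then $f\in C^\infty((\rho,T]\times\R^6)$. For every $\tau\in(\rho,T]$, $k>0$, and derivative $\partial^\beta$ in $(t,x,p)$, there is an admissible $C$ such that
\[
M_f\ge C^{-1}\ \text{ on }[\tau,T]\times\R^3,\qquad \|\pp^k\partial^\beta f\|_{L^\infty([\tau,T]\times\R^6)}\le C .
\]
\end{theorem}

Alternative (i) involves only the initial data. It holds with $\rho=0$ if $\fin$ is uniformly continuous and $\inf M_{\fin}>0$, and with some $\rho$ if $\fin\not\equiv0$ is periodic in $x$. Thus, if such a solution first becomes singular at a time $T_*>\rho$, then $\sup_x\|f(t,x,\cdot)\|_{L^s}$ is unbounded as $t\uparrow T_*$ for \emph{every} $s\in(3/2,\infty]$. Alternative (ii) is included so that the theorem contains the case \eqref{e.old}.

Our last theorem identifies the vacuum region and explains the waiting time $\rho$.

\begin{theorem}\label{t:vacuum}
Let $f$ be a solution on $[0,T]$ satisfying \eqref{e.data} and \eqref{e.H}.
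\begin{enumerate}
\item[(a)] For $t>0$, one has $f(t,x,p)>0$ if and only if $\dist(x,\{M_{\fin}>0\})<t$.
\item[(b)] Suppose $\fin$ has a $(\delta,r_0)$-core at $x_*$, and let $\tau,R,k>0$. There is an admissible $C$ such that
\[
C^{-1}\one_{\{|p|\le R\}}\le f(t,x,p)\le C\pp^{-k}\qquad\text{whenever }\tau\le t\le T,\ |x-x_*|\le t .
\]
\end{enumerate}
\end{theorem}

\subsection{Comparison with the classical Landau equation}

For the classical equation with Coulomb potential, conditional smoothing was proved in \cite{HS}, and the lower mass bound was removed in \cite{HST1,HST2}. We know of two criteria that improve on these works. Snelson and Solomon \cite{SS} allow a bound in $L^\infty_{t,x}L^{3/2+\delta}_v$, together with a bound on the mass density and either a further moment or a polynomial weight. Golding, Henderson, and Silvestre \cite{GHS} need no hydrodynamic bound, but require $f\in L^1_tL^\infty_{x,v}$. Theorem \ref{t:main} combines the integrability in momentum of the first with the absence of hydrodynamic bounds in the second, although our condition is uniform in time. For $s<\infty$, we are not aware of a classical counterpart.

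The case $s=\infty$ has a difficulty that is absent from \cite{GHS}. A distribution of height $1$ filling $\{|p|\le R\}$ has collision frequency of order $1$ in the classical equation, but of order $R$ in \eqref{e.main}. An estimate of the collision term at a single point $(t,x)$ therefore loses a power of $\pp$, which we recover from the transport term.

\subsection{Related work}

Solutions of \eqref{e.main} near equilibrium were constructed by Strain and Guo \cite{SG}, and the finite speed of propagation in that regime was studied in \cite{LSW}. The homogeneous equation was treated in \cite{ST,SW}. The closest work to ours is \cite{HSTT}, whose regularity theorem is the last step of our proof. Its authors predicted Theorem \ref{t:vacuum}(a) and announced an article on the subject, which we have not seen.

Compensated integrability is due to Serre \cite{Serre1,Serre2}, who applied it to fluids and to the Boltzmann and Vlasov--Poisson equations. A related tensor structure is used in \cite{Wang} for moments of the relativistic Vlasov--Poisson system. De Giorgi's method for uniformly elliptic kinetic equations was developed in \cite{GIMV}, and the use of integrable rather than bounded coefficients is familiar from the elliptic theory \cite{Tru}. Our lower bounds alternate transport with diffusion, as in \cite{HST1,HST2}; see also \cite{GH}.

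\subsection{Difficulties and proof ideas}

\subsubsection{Moments}
Collisions between particles of very different energies decrease convex moments. This Povzner-type sign also underlies \cite{GHS}. What remains is $\iint n_R^2\dd x\dd t$, where $n_R$ is the density of particles with energy near $R$. A bound on $f$ in $L^s_p$ with $s\le3$ gives $n_R\lesssim R^2$, which is enough. For larger $s$ we need dispersion, and we obtain it from Serre's inequality for a truncated stress-energy tensor. To treat narrow beams, we make a Whitney decomposition in angle, as in bilinear restriction theory \cite{TVV}, and apply the inequality to each angular cap in a boosted frame. The errors caused by scattering between caps can be summed because collisions diffuse along two-dimensional spheres.

\subsubsection{Pointwise bounds}
Upper bounds on $f$ normally require a lower bound on the mass, and lower bounds normally require bounded coefficients. We start with neither. However, the moment estimate places the coefficients in $L^j_{\rm loc}$ in $(t,x)$ for every $j<\infty$. Also, at each $(t,x)$, either the mass is small and the coefficients are bounded, or the mass is not small and the diffusion is elliptic. Lemma \ref{l:DG} is a De Giorgi lemma that needs only this information. It yields first the lower bounds, and then the upper bounds.

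\subsection{Open problems}

We do not reach the endpoint $s=3/2$. This is the exponent left invariant by the kinetic scaling of the Coulomb singularity, and for $s\le3/2$ the $L^s_p$ norm no longer bounds the diffusion matrix. We do not claim that Theorem \ref{t:main} fails there. Indeed, the classical homogeneous equation never blows up \cite{GuS}. We also leave open the regularity of $f$ at times when vacuum is still present, and the short-time existence of solutions.

\subsection{Notation}

We write $E=\pp$, $E_*=\qq$, and
\[
P=(E,p)\in\R^4,\quad \mathrm dV=\frac{\mathrm dp}{E},\quad h=\frac{\gamma}{\sqrt{\gamma^2-1}},\quad |\xi|_p^2=|\xi|^2+(p\cdot\xi)^2,\quad H=1+E_f,\quad \cT=\partial_t+\hat p\cdot\nabla_x .
\]
Derivatives without a subscript act in $p$. Since \eqref{e.H} gets weaker as $s$ decreases, we assume $s<2$ and put $\alpha=1-1/s\in(\frac13,\frac12)$. The symbols $\lesssim$ and $\approx$ hide admissible constants. From Section \ref{s:coeff} on, $f$ is a solution satisfying \eqref{e.data} and \eqref{e.H}.

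\subsection{Outline of the paper}

Section \ref{s:prelim} recalls known results, and Section \ref{s:coeff} estimates the coefficients. Moments are propagated in Section \ref{s:moments}. The De Giorgi lemma is proved in Section \ref{s:DG} and applied to upper bounds in Section \ref{s:upper}. Section \ref{s:lower} contains the lower bounds and the proofs of Theorems \ref{t:main} and \ref{t:vacuum}.

\section{Preliminaries and known results}\label{s:prelim}

\subsection{Form of the collision operator}

By \cite{SG,ST} (see \cite[Section 2.1]{HSTT}), equation \eqref{e.main} can be written as
\begin{equation}\label{e.forms}
\cT f=\nabla\cdot(a^f\nabla f+B^ff)=\cA f+c^ff,\qquad
\cA g:=\tr(a^fD^2g)+b^f\cdot\nabla g=\nabla\cdot(a^f\nabla g)+B^f\cdot\nabla g,
\end{equation}
where, for an absolute constant $\kappa>0$,
\begin{align*}
a^f&=\int\Phi f(q)\dd q,& b^f&=2\int\Lambda(\gamma-1)(p+q)f(q)\dd q,\\
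B^f&=2\int\Lambda(\gamma p-q)f(q)\dd q,& c^f&=4\int\frac{h}{EE_*}f(q)\dd q+\frac{\kappa f}{E}.
\end{align*}
One has $\nabla\cdot a^f=b^f-B^f$ and $\nabla\cdot B^f=c^f\ge0$. The adjoint of $g\mapsto\nabla\cdot(a^f\nabla g+B^fg)$ is
\[
\cL\psi=\tr(a^fD^2\psi)+(b^f-2B^f)\cdot\nabla\psi,\qquad b^f-2B^f=2\int\Lambda(\gamma+1)(q-p)f(q)\dd q .
\]
Both $\gamma$ and $V$ are Lorentz invariant. In the rest frame of $q$, that is, after the boost taking $q$ to $0$, the energy of $p$ is $\gamma$. We use the elementary relations
\begin{equation}\label{e.gamma}
\frac{E}{2E_*}\le\gamma\le2EE_*,\qquad |p-q|^2+|p\times q|^2\le2EE_*(\gamma-1),\qquad \Lambda(\gamma\pm1)=\frac{h}{EE_*}\,\frac{\gamma}{\gamma\mp1}.
\end{equation}
The middle one is from \cite[Lemma 3.1]{GS}.

\subsection{Regularity under hydrodynamic bounds}

\begin{proposition}[{\cite[Theorem 1.2]{HSTT}}]\label{p:HSTT}
Let $f$ be a solution on $[0,T]$ satisfying \eqref{e.old} and \eqref{e.data}. Then $f$ is smooth for $t>0$, and $\|\pp^k\partial^\beta f\|_{L^\infty([\tau,T]\times\R^6)}$ is bounded in terms of $k,\beta,\tau,T,m_0,E_0,F_0$, and $M_\ell$ for some $\ell$.
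\end{proposition}

\subsection{Compensated integrability}

\begin{proposition}[{\cite[Theorem 2.3]{Serre1}}]\label{p:Serre}
Let $A$ be a bounded, compactly supported field of symmetric positive semidefinite $4\times4$ matrices on $\R^4$, whose row-wise divergence is a finite measure. Then, for every invertible constant matrix $\mathsf M$,
\[
\int_{\R^4}(\det A)^{1/3}\le C\,|\det\mathsf M|^{-1/3}\,\|\mathsf M\Div A\|_{\mathcal M}^{4/3},
\]
where $C$ is absolute and $\|\cdot\|_{\mathcal M}$ is the total variation.
\end{proposition}

The cited theorem is the case $\mathsf M=\Id$. The general case follows by applying it to $|\det\mathsf M|^{-1}\mathsf MA(\mathsf M^{-1}\cdot)\mathsf M^T$. Our tensors will have the form $A=\int g\,P\otimes P\dd V$, for which $\Div A=\int(\cT g)P\dd p$. The next lemma bounds their determinants from below.

\begin{lemma}\label{l:det}
Let $\Omega_1,\Omega_2\subset\Omega\subset\R^3$ be bounded measurable sets, with $0<\gamma_1\le\gamma\le\gamma_2$ on $\Omega_1\times\Omega_2$. Then
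\[
\det\int_\Omega P\otimes P\dd V\gtrsim\gamma_1^5\gamma_2^{-3}\,V(\Omega_1)^5V(\Omega_2).
\]
\end{lemma}

\begin{proof}
The left side equals $\frac1{24}\int_{\Omega^4}\det(P_1,\dots,P_4)^2\dd V^{\otimes4}$. Fix $p_4\in\Omega_2$ and pass to its rest frame. Then $\Omega_1$ becomes a set $\Omega'$ on which $\gamma_1\le E\le\gamma_2$, and the determinant becomes $\pm\det(p_1,p_2,p_3)$. The integral over $\Omega_1^3$ is thus at least $6\gamma_2^{-3}\det\int_{\Omega'}p\otimes p\dd p$. A volume-preserving linear map makes the last matrix a multiple of the identity, and $\int_{\Omega''}|p|^2\dd p\gtrsim|\Omega''|^{5/3}$ for every set $\Omega''$. Hence this determinant is $\gtrsim|\Omega'|^5\ge\gamma_1^5V(\Omega_1)^5$. Now integrate in $p_4$.
\end{proof}

\section{Pointwise estimates for the coefficients}\label{s:coeff}

For fixed $q$, the level sets $\Sigma$ of $\gamma(\cdot,q)$ are round spheres of radius $\sqrt{\gamma^2-1}$ in the rest frame of $q$. We write $\nabla_\Sigma$ for the Euclidean tangential gradient in that frame.

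\begin{lemma}\label{l:kernel}
For $p\ne q$, $\xi\in\R^3$, and $\psi\in C^1(\R^3)$,
\begin{gather}
\Phi\nabla\psi\cdot\nabla\psi=\frac{\gamma h}{EE_*}|\nabla_\Sigma\psi|^2\le\frac{\gamma h}{EE_*}|\nabla\psi|_p^2,\qquad
\Lambda\,|(\gamma p-q)\cdot\xi|\le\frac{h^2}{EE_*}|\xi|_p,\label{e.k1}\\
\Phi\hat p\cdot\hat p=\Lambda|p\times q|^2\le2h,\qquad
\frac{|(\hat q-\hat p)\times\xi|^2}{2E^2}\le\Phi\xi\cdot\xi\lesssim h|\xi|^2 .\label{e.k2}
\end{gather}
Moreover, if $\phi$ is a function of $E$, then
\begin{equation}\label{e.L}
\cL\phi=\int f(q)\,\Lambda\Big[|p\times q|^2\phi''(E)+2(\gamma+1)(E_*-E)\phi'(E)\Big]\dd q .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=(E_*,q)$ and $\eta={\rm diag}(-1,1,1,1)$. The objects $S$, $\Id+p\otimes p$, and $\gamma p-q$ are the spatial parts of
\[
(\gamma^2-1)\eta-P\otimes P-Q\otimes Q+\gamma(P\otimes Q+Q\otimes P),\qquad \eta+P\otimes P,\qquad \gamma P-Q .
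\]
These are Lorentz covariant and Minkowski-orthogonal to $P$, hence tangent to the mass shell at $P$. Therefore $S\nabla\psi\cdot\nabla\psi$, $|\nabla\psi|_p$, and $(\gamma p-q)\cdot\nabla\psi$ are Lorentz invariant. It suffices to check the first part of \eqref{e.k1} when $q=0$, where $S=|p|^2\Id-p\otimes p$, and the second part when $p=0$. Both are then immediate.

Let $z=Eq-E_*p=EE_*(\hat q-\hat p)$, so that $\hat p\times z=p\times q$ and $|z|^2=\gamma^2-1+|p\times q|^2$. Expanding both sides gives
\[
S\xi\cdot\xi=|z\times\xi|^2-\big(\hat p\cdot(z\times\xi)\big)^2 .
\]
The choice $\xi=\hat p$ and \eqref{e.gamma} give the first part of \eqref{e.k2}. The lower bound follows from $1-|\hat p|^2=E^{-2}$ and $\Lambda\ge(2E^2E_*^2)^{-1}$. The upper bound follows from \eqref{e.k1} if $\xi\perp p$ or $|p|\le1$, and from $\Phi\hat p\cdot\hat p\le2h$ if $\xi\parallel p$ and $|p|\ge1$. This suffices because $\Phi\ge0$.

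The same identity gives $\tr S-S\hat p\cdot\hat p=2(\gamma^2-1)$. Together with $D^2E=(\Id-\hat p\otimes\hat p)/E$ and $(q-p)\cdot\hat p=E_*-E-(\gamma-1)/E$, this yields \eqref{e.L}.
\end{proof}

The right side of \eqref{e.L} is antisymmetrized to zero in $\int f\cL\phi\dd p$ when $\phi=E$, so energy, like mass, is locally conserved. Since $|\hat p|<1$, integration over a backward cone gives
\begin{equation}\label{e.cone}
\int_{B_r(x)}M_f(t,\cdot)\le\int_{B_{r+t}(x)}M_{\fin},\qquad \int_{B_r(x)}E_f(t,\cdot)\le\int_{B_{r+t}(x)}E_{\fin}.
\end{equation}

If $\gamma\ge2$, then $h\le2$. If $\gamma\le2$, then $E/4\le E_*\le4E$. In the rest frame of $p$ we have $h=\qq/|q|$, and so
\begin{equation}\label{e.near}
\int_{\{\gamma\le2\}}h^j\dd q\le C_jE\qquad\text{for }0\le j<3 .
\end{equation}
Split $f$ at height $K$, and use H\"older's inequality with the exponents $s$ and $1/\alpha<3$. From \eqref{e.H} and \eqref{e.near} we get, for measurable $Z\subset\R^3$,
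\begin{equation}\label{e.split}
\int_Zf\dd p\le K|Z|+K\min\{1,|Z|^\alpha\},\qquad \int_{\{\gamma\le2\}}hf(q)\dd q\lesssim E .
\end{equation}

\begin{lemma}\label{l:coeff}
We have
\[
|a^f|\lesssim M_f+E,\qquad |b^f|\lesssim M_f+1,\qquad 0\le c^f\lesssim M_f+1+f .
\]
If $M_f(t,x)\ge m$ with $m\in(0,1]$, then $a^f(t,x,p)\gtrsim m^9H^{-5}E^{-2}\Id$, with a constant independent of $m$.
\end{lemma}

\begin{proof}
The kernels of $a^f$, $b^f$, and $c^f$ are bounded by multiples of $h$, $h/\min\{E,E_*\}$, and $h/(EE_*)$. The upper bounds therefore follow from \eqref{e.split}.

For the lower bound, let $|\xi|=1$ and $R=2H/m$. The mass in $\{E_*>R\}$ is at most $m/2$. Since $\mathrm dq=E_*^5\dd\hat q$, the set $Z=\{E_*\le R,\ |(\hat q-\hat p)\times\xi|\le\eps\}$ has measure at most $2\pi R^5\eps^2$. Take $\eps^2$ to be a small admissible multiple of $m^3R^{-5}$. Then $\int_Zf\le m/4$ by \eqref{e.split}, and \eqref{e.k2} gives $a^f\xi\cdot\xi\ge\eps^2m/(8E^2)$.
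\end{proof}

\section{Propagation of moments}\label{s:moments}

In this section $R$ ranges over $\{1,2,4,\dots\}$, and $I=[t_0,t_1]\subset[0,T]$ has length at most $1$. Define
\[
n_R=\int_{R\le E<2R}f\dd p,\qquad \tilde n_R=\int_{R/32\le E<64R}f\dd p,\qquad \nu_R=\frac1R\int\frac{f(q)}{\min\{E_*,R\}}\dd q .
\]
The function $\nu_R$ plays the role of the collision frequency at energy $R$. We also set
\[
N_R=N_R(I,x_0)=\int_{B_2(x_0)}\big(\tilde n_R(t_0,x)+\tilde n_R(t_1,x)\big)\dd x+\int_I\int_{B_2(x_0)}(1+\nu_R)\,\tilde n_R\dd x\dd t .
\]

\subsection{A dispersive estimate}

\begin{proposition}\label{p:disp}
For every $L\ge1$, with a constant independent of $R,L,I$, and $x_0$,
\[
\int_I\int_{B_1(x_0)}\frac{n_R^2}{R^2}\lesssim L\int_I\int_{B_1(x_0)}n_R+\Big(\frac RL\Big)^{1/3}N_R^{4/3}.
\]
\end{proposition}

\begin{proof}
Since $n_R\lesssim R^3$, we may assume $R>16L$. We also take $x_0=0$. For $\lambda\in(0,K]$, let
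\[
u=\frac f{\lambda+f},\qquad N=\frac{N_R}\lambda,\qquad \Omega=\Omega_\lambda(t,x)=\{p: R\le E<2R,\ f>\lambda\}.
\]
We will prove, uniformly in $\lambda$, that
\begin{equation}\label{e.goal}
\int_I\int_{B_1}V(\Omega)^2\lesssim\frac L\lambda\int_I\int_{B_1}n_R+\Big(\frac RL\Big)^{1/3}N^{4/3}.
\end{equation}
This implies the proposition. Indeed, $n_R\le K+2R\int_0^KV(\Omega_\lambda)\dd\lambda$, so at each point either $n_R^2\le2Kn_R$ or $n_R\le4R\int_0^KV(\Omega_\lambda)\dd\lambda$. Minkowski's inequality then applies, because $\lambda^{-1/2}$ and $\lambda^{-2/3}$ are integrable at $0$.

Fix smooth cutoffs $\eta_j(E/R)$, $j=1,2,3$, with $\eta_j=1$ on $[2^{1-j},2^j]$ and $\eta_j=0$ outside $[2^{-j},2^{j+1}]$. Fix also $\chi_1(x)$, equal to $1$ on $B_1$ and supported in $B_{3/2}$, and $\chi_2(x)$, equal to $1$ on $B_{3/2}$ and supported in $B_2$. All cutoffs take values in $[0,1]$. Let $\cS=\{R/8\le E\le16R\}$ and $\omega(p)=p/|p|$. Since $\gamma=(EE_*-|p||q|)+\frac12|p||q||\omega(p)-\omega(q)|^2$, we have
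\begin{equation}\label{e.angle}
\gamma\approx1+R^2|\omega(p)-\omega(q)|^2\qquad\text{for }p,q\in\cS .
\end{equation}

\medskip\noindent{\bf Step one: the renormalized equation.}
Let $\cD=\frac2{1-u}\,a^f\nabla u\cdot\nabla u$. By \eqref{e.forms} and the chain rule,
\begin{align}
\cT u&=\nabla\cdot(a^f\nabla u+B^fu)+\cD-c^fu^2,\label{e.u}\\
\cT u^2&=\nabla\cdot(a^f\nabla u^2+B^fu^2)+\mathcal R,\qquad |\mathcal R|\le3\cD+c^fu^2 .\label{e.u2}
\end{align}
Set
\[
W=1+\frac fR+\frac1R\int\frac{h^2f(q)}{\min\{E_*,R\}}\dd q .
\]
On $\cS$ we have
\begin{equation}\label{e.W}
c^f+R^{-2}a^f\hat p\cdot\hat p+|\cL\eta_3|\lesssim W,\qquad |B^f\cdot\xi|\lesssim W|\xi|_p .
\end{equation}
These follow directly from Lemma \ref{l:kernel}, except for the drift term in $\cL\eta_3$. For that term, \eqref{e.gamma} shows that $\Lambda(\gamma+1)|E-E_*|$ is at most $4/\min\{E,E_*\}$ when $\gamma\ge2$. When $\gamma\le2$ it is $\lesssim h^2/R$, since $|E-E_*|\le|p-q|\lesssim R\sqrt{\gamma-1}$.

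Next,
\[
\int_\cS uW\dd p\lesssim\lambda^{-1}(1+\nu_R)\,\tilde n_R .
\]
To see this, use $u\le f/\lambda$ for the constant term of $W$ and for the region $\gamma\ge2$. For the term $f/R$ use $u\le1$. In the region $\gamma\le2$, use $u\le1$ and integrate first in $p$ by \eqref{e.near}.

Test \eqref{e.u} against $\chi_2\eta_3$ over $I$, moving all derivatives to the test function. This gives $\int_I\iint\cD\chi_2\eta_3\lesssim N$. Consequently, the measure
\[
\fm=\Big[(\cD+uW)\one_I\dd t+u\,(\delta_{t_0}+\delta_{t_1})\Big]\dd x\dd p\qquad\text{on }\{|x|\le\tfrac32,\ R/4\le E\le8R\}
\]
has total mass $\lesssim N$.

\medskip\noindent{\bf Step two: Serre's inequality on an angular cap.}
Let $\theta\in[R^{-1/2},1]$ and $\Theta=R\theta\ge1$. Let $\{e_i\}$ be a maximal $\theta$-separated subset of the unit sphere. Put $\psi_i=\eta_1\,\zeta(|\omega-e_i|^2/\theta^2)$, where $\zeta$ is a fixed cutoff equal to $1$ on $[0,30^2]$ and to $0$ beyond $40^2$. The supports $\cS_i$ of the $\psi_i$ have bounded overlap, so the numbers $\fm_i=\fm(\{p\in\cS_i\})$ satisfy $\sum\fm_i\lesssim N$. Define
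\[
A_i=\one_I\chi_1\int u^2\psi_i^2\,P\otimes P\dd V,\qquad
\mathsf M_iP=\Big(\frac{E+p\cdot e_i}{R},\ \frac{E-p\cdot e_i}{R\theta^2},\ \frac{p^\perp}{R\theta}\Big),
\]
where $p^\perp\in\R^2$ is the component of $p$ orthogonal to $e_i$. Then $|\det\mathsf M_i|=2\Theta^{-4}$.

Let $\Psi$ be a component of $\psi_i^2\,\mathsf M_iP$. On $\cS_i$ we have $|\omega-e_i|\lesssim\theta$ and $E-|p|\lesssim1/R\le R\theta^2$. Hence, in the coordinates $(E,\omega)$,
\[
|\Psi|\lesssim1,\qquad |\partial_E\Psi|\lesssim R^{-1},\qquad |\nabla_\omega\Psi|\lesssim\theta^{-1}.
\]
Thus $\nabla\Psi=(\partial_E\Psi)\hat p+\xi$, with $\xi\perp p$ and $|\xi|\lesssim\Theta^{-1}$. In particular $|\nabla\Psi|_p\lesssim1$. By \eqref{e.k1} and \eqref{e.W},
\[
|B^f\cdot\nabla\Psi|\lesssim W,\qquad a^f\nabla\Psi\cdot\nabla\Psi\lesssim W+\Theta^{-2}\int\frac{\gamma h}{EE_*}f(q)\dd q .
\]
The corresponding component of $\mathsf M_i\Div A_i$ is $\int\cT(\one_I\chi_1u^2)\Psi\dd p$. By \eqref{e.u2},
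\[
\int\Psi\,\cT u^2\dd p=\int\big(\mathcal R\Psi-u^2B^f\cdot\nabla\Psi-2u\,a^f\nabla u\cdot\nabla\Psi\big)\dd p .
\]
Applying Cauchy--Schwarz to the last term, we find $\|\mathsf M_i\Div A_i\|_{\mathcal M}\lesssim\fm_i+(\fm_iG_i)^{1/2}$, where
\[
G_i=\Theta^{-2}\int_I\int_{B_{3/2}}\int f(q)\int_{\cS_i}\gamma h\,u^2\dd V(p)\dd V(q)\dd x\dd t .
\]
Proposition \ref{p:Serre} and H\"older's inequality in $i$ now give
\begin{equation}\label{e.caps}
\Theta^{-4/3}\sum_i\int(\det A_i)^{1/3}\lesssim N^{4/3}+N^{2/3}\Big(\sum_iG_i^2\Big)^{1/3}.
\end{equation}

\medskip\noindent{\bf Step three: scattering between caps.}
We claim that
\begin{equation}\label{e.G}
\Big(\sum_iG_i^2\Big)^{1/2}\lesssim\frac N\theta .
\end{equation}
Let $U=u\eta_2$, which equals $u$ on every $\cS_i$. Fix $(t,x,q)$ and work in the rest frame of $q$. Let $\Sigma$ be the sphere of radius $\varrho=\sqrt{\gamma^2-1}$ about the origin. Two points $p_1,p_2\in\Sigma$ have squared Euclidean distance $2(\gamma(p_1,p_2)-1)$. By \eqref{e.angle} and Lorentz invariance, $\Sigma\cap\cS_i$ has diameter $\lesssim\Theta$, and hence area $\lesssim\Theta^2$. Cauchy--Schwarz, bounded overlap, and Ladyzhenskaya's inequality on $\Sigma$ yield
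\begin{align*}
\Big(\sum_i\Big(\int_{\Sigma\cap\cS_i}U^2\Big)^2\Big)^{1/2}\lesssim\Theta\|U\|_{L^4(\Sigma)}^2
&\lesssim\Theta\Big(\|U\|_{L^2(\Sigma)}\|\nabla_\Sigma U\|_{L^2(\Sigma)}+\varrho^{-1}\|U\|_{L^2(\Sigma)}^2\Big)\\
&\lesssim\Theta R\int_\Sigma\Big(|\nabla_\Sigma U|^2+\frac{U^2}{R^2}+\frac{U^2}{R\varrho}\Big).
\end{align*}
Both $\gamma h$ and the density of $V$ are constant on $\Sigma$, and $\gamma h/\varrho=h^2$. We integrate in $\varrho,q,x,t$, using Minkowski's inequality and \eqref{e.k1}. The left side of \eqref{e.G} is then bounded by a multiple of
\[
\frac1\theta\int_I\int_{B_{3/2}}\int\Big[a^f\nabla U\cdot\nabla U+U^2\int\frac{f(q)}{EE_*}\Big(\frac{\gamma h}{R^2}+\frac{h^2}R\Big)\dd q\Big]\dd p\dd x\dd t .
\]
By \eqref{e.W} and $\gamma\le2EE_*$, the bracket is $\lesssim\cD+uW$, and it vanishes unless $R/4\le E\le8R$. This proves \eqref{e.G}. The right side of \eqref{e.caps} is therefore $\lesssim\theta^{-2/3}N^{4/3}$.

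\medskip\noindent{\bf Step four: counting pairs.}
Let $\Omega_i=\Omega\cap\{|\omega-e_i|\le\theta\}$. A pair $(p,q)\in\Omega^2$ with $10\theta\le|\omega(p)-\omega(q)|<20\theta$ lies in some $\Omega_i\times\Omega_j$ with $8\theta\le|e_i-e_j|\le22\theta$. For each $i$ there are boundedly many such $j$. For these indices, $\gamma\approx\Theta^2$ on $\Omega_i\times\Omega_j$ by \eqref{e.angle}, while $\psi_i=1$ and $u\ge1/2$ on $\Omega_i\cup\Omega_j$. We apply Lemma \ref{l:det} in both orders and take the geometric mean. On $I\times B_1$ this gives
\[
\det A_i\gtrsim\Theta^4\,V(\Omega_i)^3V(\Omega_j)^3 .
\]
By \eqref{e.caps}, such pairs contribute $\lesssim\theta^{-2/3}N^{4/3}$ to the left side of \eqref{e.goal}. Summing over $\theta=2^k\theta_0\le1$, where $k\ge0$ and $\theta_0=(L/R)^{1/2}$, gives the second term in \eqref{e.goal}.

The remaining pairs have $|\omega(p)-\omega(q)|<10\theta_0$. Their $V\otimes V$ measure is $\lesssim R^2\theta_0^2\,V(\Omega)\le Ln_R/\lambda$, which gives the first term.
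\end{proof}

\subsection{A moment inequality}

We use two families of convex weights:
\[
\phi(E)=E^k\quad(k\ge2),\qquad\qquad \phi_\rho(E)=\int_0^E\big(1-(1+r/\rho)^{-1/8}\big)\dd r\quad(\rho\ge1).
\]
In each case $\phi''$ varies by a bounded factor on every interval $[r,2r]$, and $w_R:=R^2\phi''(R)\lesssim\phi(R)$. The constants below may depend on $k$, but not on $\rho$.

\begin{lemma}\label{l:Povzner}
For each of these weights, there is an admissible $c_0>0$ such that
\[
\int f\cL\phi\dd p+c_0\sum_Rw_R\nu_Rn_R\lesssim\sum_Rw_R\Big(n_R+\frac{n_R^2}{R^2}\Big).
\]
\end{lemma}

\begin{proof}
Symmetrizing \eqref{e.L} and using \eqref{e.gamma} and \eqref{e.k2}, we obtain
\[
\int f\cL\phi\dd p\le\iint f(p)f(q)\,h\,\big[\phi''(E)+\phi''(E_*)-\Delta\big]\dd p\dd q,\qquad
\Delta=\frac{(E-E_*)(\phi'(E)-\phi'(E_*))}{EE_*}\ge0 .
\]
We claim there is $A_0\ge2$ such that
\begin{equation}\label{e.Delta}
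\Delta\ge2\big(\phi''(E)+\phi''(E_*)\big)\qquad\text{whenever }E\ge A_0E_* .
\end{equation}
For $E^k$, one can take $A_0=16k$. For $\phi_\rho$, the second derivative is decreasing, so it suffices to have $(1-A_0^{-1})(\phi'(A_0E_*)-\phi'(E_*))\ge4E_*\phi''(E_*)$. In terms of $y=E_*/(\rho+E_*)\in(0,1)$, this reads
\[
(1-A_0^{-1})\big[1-(1+(A_0-1)y)^{-1/8}\big]\ge y/2 .
\]
The left side is concave in $y$ and vanishes at $0$. It is therefore enough to check $y=1$, where $A_0=2^{16}$ works.

When $E\ge A_0E_*$, we also have
\[
\Delta\ge\frac1{2E_*}\int_{E_*}^E\phi''\gtrsim\frac{E\phi''(E)+E_*\phi''(E_*)}{E_*}.
\]
Using this, \eqref{e.Delta}, $h\ge1$, and the symmetry in $p$ and $q$, we get for some $c_1>0$
\[
\int f\cL\phi\dd p+c_1\iint f(p)f(q)\frac{E\phi''(E)}{\min\{E,E_*\}}\lesssim\iint_{A_0^{-1}<E/E_*<A_0}f(p)f(q)\,h\,\phi''(E).
\]
The double integral on the left is $\approx\sum w_R\nu_Rn_R$. On the right, the region $\gamma\le2$ contributes $\lesssim\sum\phi''(R)Rn_R$ by \eqref{e.split}, and the region $\gamma\ge2$ contributes $\lesssim\sum\phi''(R)n_R^2$.
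\end{proof}

\subsection{Proof of Theorem \ref{t:decay}(a)}

Write $\|g\|_{\rm ul}=\sup_{x_0}\int_{B_1(x_0)}|g|$ and $\|g\|_I=\sup_{x_0}\int_I\int_{B_1(x_0)}|g|$. Let $m_\phi=\int f\phi\dd p$ and
\[
X_\phi=\sup_{t\in I}\|m_\phi(t)\|_{\rm ul}+\Big\|\sum_Rw_R\nu_Rn_R\Big\|_I ,
\]
which is finite by the qualitative decay of $f$. Test the identity $\partial_tm_\phi+\nabla_x\cdot\int\hat pf\phi\dd p=\int f\cL\phi\dd p$ against translates of a spatial cutoff. Lemma \ref{l:Povzner} gives
\begin{equation}\label{e.X}
X_\phi\lesssim\|m_\phi(t_0)\|_{\rm ul}+\|m_\phi\|_I+\Big\|\sum_Rw_R\frac{n_R^2}{R^2}\Big\|_I .
\end{equation}
Since $w_R\approx w_{2R}$ and $\nu_R\approx\nu_{2R}$, we also have
\begin{equation}\label{e.NX}
\sum_Rw_RN_R(I,x_0)\lesssim X_\phi\qquad\text{for every }x_0 .
\end{equation}

We first work at the level of the energy. By \eqref{e.cone}, $\|E_f(t)\|_{\rm ul}\lesssim1$ on $[0,T]$. Set $J(I)=\sup_R\|n_R^2/R\|_I$. For $\phi=\phi_\rho$ with $\rho$ dyadic, we have $\phi\le E$ and $w_R/R\approx\min\{R/\rho,(\rho/R)^{1/8}\}$. Thus $\sum_Rw_R/R\lesssim1$ and $w_\rho\approx\rho$. From \eqref{e.X} and \eqref{e.NX},
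\begin{equation}\label{e.RN}
\rho N_\rho(I,x_0)\lesssim1+J(I)\qquad\text{for all dyadic }\rho\text{ and all }x_0 .
\end{equation}
Multiplying the estimate of Proposition \ref{p:disp} by $R$, we conclude that
\[
J(I)\le C\big(L|I|+L^{-1/3}(1+J(I))^{4/3}\big).
\]
Because $M_f$ is qualitatively bounded, $J([t_0,t_1])$ is continuous in $t_1$, and it vanishes at $t_1=t_0$. Choose $L$ large and then $\tau_0$ small, so that the right side is less than $1$ when $J=1$ and $|I|\le\tau_0$. By continuity, $J(I)\le1$ whenever $|I|\le\tau_0$. For such intervals, \eqref{e.RN} gives $RN_R\lesssim1$ for all $R$.

Now take $\phi=E^k$ and $|I|\le\tau_0$. For any $L\ge1$, Proposition \ref{p:disp} gives
\[
\int_I\int_{B_1(x_0)}\frac{n_R^2}{R^2}\lesssim L\int_I\int_{B_1(x_0)}n_R+L^{-1/3}N_R .
\]
Inserting this into \eqref{e.X} and using \eqref{e.NX}, we obtain
\[
X_\phi\le C\|m_\phi(t_0)\|_{\rm ul}+C\big(L|I|+L^{-1/3}\big)X_\phi .
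\]
The last term is absorbed by taking $L$ large and then $|I|$ small, both admissibly. Iterating over $[0,T]$ finishes the proof. \qed

\medskip

By \eqref{e.split}, $E_f\lesssim\rho^4+\rho^{-k}\int E^{k+1}f\dd p$ for all $\rho\ge1$. Optimizing in $\rho$ gives $H^{(k+4)/4}\lesssim1+\int E^{k+1}f\dd p$. Therefore
\begin{equation}\label{e.Hj}
\sup_{t\in[0,T]}\|H(t)^j\|_{\rm ul}\le C_j\qquad\text{for every }j<\infty,
\end{equation}
with $C_j$ admissible.

\section{A De Giorgi lemma without uniform ellipticity}\label{s:DG}

\begin{lemma}\label{l:DG}
There are $\sigma>0$, depending only on $s$, and an admissible $C$ with the following property. Let $\Gamma\ge1$ and $Z=[t_0,t_1]\times\overline{B'}\times\overline{B''}$, where $[t_0,t_1]\subset[0,T]$, $B'$ is a ball of radius at most $1$, and $B''\subset B_\Gamma(0)$ is a ball. Let $w\in C(Z)$ be $C^1$ in $(t,x)$ and $C^2$ in $p$ for $t>t_0$. Suppose that $w\le\Gamma$ in $Z$, that $w\le0$ when $t=t_0$ or $(x,p)\in\partial(B'\times B'')$, and that
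\[
(\cT-\cA)w\le F:=\Gamma\,(H+f)\,\one_{\{M_f\ge1/\Gamma\}}\qquad\text{on }\{w>0\}.
\]
If $\max_Zw>1/4$, then $|\{w>0\}|\ge C^{-1}\Gamma^{-\sigma}$. The constant $C$ does not depend on $\Gamma$, $Z$, or $w$.
\end{lemma}

\begin{proof}
We write $X\preceq X'$ if $X\le C\Gamma^{\sigma'}X'$, with $C$ admissible and $\sigma'$ depending only on $s$. Let $\cG$ be the set of $(t,x)\in[t_0,t_1]\times B'$ at which $M_f\ge1/\Gamma$. For $\ell>0$, let $w_\ell=(w-\ell)_+$, extended by zero in $(x,p)$, and define
\[
\mu_\ell(t,x)=|\{p:w>\ell\}|,\qquad Y_\ell=\int_\cG H\mu_\ell^\alpha\dd x\dd t .
\]
Note that $\mu_\ell\lesssim\Gamma^3$, so $\mu_\ell\preceq\mu_\ell^\alpha$.

\medskip\noindent{\bf Step one: the energy inequality.}
The function $g=w_\ell^2$ satisfies
\begin{equation}\label{e.g}
\cT g=\cA g+2w_\ell F-\cD,\qquad\text{where }\cD\ge2a^f\nabla w_\ell\cdot\nabla w_\ell .
\end{equation}
By \eqref{e.split}, $\int_Zw_\ell F\preceq Y_\ell$. Since $\int\cA g\dd p=-\int c^fg\dd p$, integrating \eqref{e.g} gives
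\begin{equation}\label{e.energy}
\sup_t\iint g\dd x\dd p+\int_Z(\cD+c^fg)\preceq Y_\ell .
\end{equation}
By Lemma \ref{l:coeff}, $|a^f|+|b^f|$ is $\preceq1$ off $\cG$ and $\preceq H$ on $\cG$. Using \eqref{e.energy} off $\cG$ and $g\le\Gamma^2$ on $\cG$, we find
\begin{equation}\label{e.ab}
\int_Z(|a^f|+|b^f|)\,g\preceq Y_\ell .
\end{equation}

\medskip\noindent{\bf Step two: two bounds on the level sets.}
Let $\ell<\ell'\le1$ and $\delta=\ell'-\ell$. On $\cG$ we have $H^{-5}\Id\preceq a^f$ by Lemma \ref{l:coeff}. Sobolev's inequality in $p$ gives $\delta^2\mu_{\ell'}^{1/3}\lesssim\int|\nabla w_\ell|^2\dd p$. Hence
\begin{equation}\label{e.mu1}
\int_\cG H^{-5}\mu_{\ell'}^{1/3}\preceq\delta^{-2}Y_\ell .
\end{equation}
Next, consider $A=\one_{[t_0,t_1]}\int g\,P\otimes P\dd V$. If $\psi$ is a component of $P$, then the identities $B^f=b^f-\nabla\cdot a^f$ and $\nabla\cdot B^f=c^f$ give
\[
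\int\psi\,\cA g\dd p=-\int\Big(2a^f\nabla g\cdot\nabla\psi+g\tr(a^fD^2\psi)+g\,b^f\cdot\nabla\psi+c^fg\psi\Big)\dd p .
\]
Here $|a^f\nabla g\cdot\nabla\psi|\le\cD+|a^f|g$. Thus \eqref{e.g}--\eqref{e.ab} imply $\|\Div A\|_{\mathcal M}\preceq Y_\ell$. Lemma \ref{l:det}, with all three sets equal to $\{p:w>\ell'\}$, gives $\delta^8\mu_{\ell'}^6\preceq\det A$. By Proposition \ref{p:Serre},
\begin{equation}\label{e.mu2}
\iint\mu_{\ell'}^2\dd x\dd t\preceq\delta^{-8/3}Y_\ell^{4/3}.
\end{equation}

\medskip\noindent{\bf Step three: iteration.}
Let $\eps=(3\alpha-1)/19$, which is positive because $s>3/2$. Then $\alpha=\frac13(1-5\eps)+8\eps$, and so
\[
H\mu^\alpha\le\big(H^{-5}\mu^{1/3}\big)^{1-5\eps}\big(\mu^2\big)^{4\eps}\big(H^{6/\eps}\big)^\eps .
\]
H\"older's inequality, \eqref{e.mu1}, \eqref{e.mu2}, and \eqref{e.Hj} yield
\[
Y_{\ell'}\preceq(\ell'-\ell)^{-3}\,Y_\ell^{1+\eps/3}.
\]
Apply this to the levels $\frac14-2^{-j-3}$, $j\ge0$. By the usual iteration, either $1\preceq Y_{1/8}$ or $Y_{1/4}=0$. In the second case \eqref{e.energy} would give $w\le1/4$, contrary to our assumption. Finally, $Y_{1/8}\lesssim|\{w>0\}|^\alpha$ by H\"older's inequality and \eqref{e.Hj}.
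\end{proof}

\section{Pointwise polynomial decay}\label{s:upper}

We write $Q_r(t,x)=[t-r,t]\times\overline{B_r(x)}$. Our first upper bound is local, and it uses a lower bound on the mass.

\begin{proposition}\label{p:upper}
Let $r,m\in(0,1]$ and $r\le t_*\le T$, and suppose $M_f\ge m$ on $Q_r(t_*,x_*)$. Then $\pp^kf\le C$ on $Q_{r/2}(t_*,x_*)\times\R^3$, where $C$ is admissible and depends on $k,r,m$, but not on $(t_*,x_*)$.
\end{proposition}

\begin{proof}
Let $d(t,x)=\min\{t-t_*+r,\ r-|x-x_*|\}$, and let $\sigma$ be as in Lemma \ref{l:DG}. The function $d^\sigma\pp^kf$ attains a positive maximum over $Q_r(t_*,x_*)\times\R^3$ at some point $(t_0,x_0,p_0)$. Denote by $d_0$ and $f_0$ the values of $d$ and $f$ there. On $Z=Q_{d_0/2}(t_0,x_0)\times\overline{B_1(p_0)}$ we have $f\le C_1f_0$, with $C_1=2^{\sigma+k}$. Set
\[
w=\frac f{f_0}-\frac12-C_1\Big(4\,\frac{|t-t_0|^2+|x-x_0|^2}{d_0^2}+|p-p_0|^2\Big).
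\]
Then $w(t_0,x_0,p_0)=1/2$, and $w<0$ on the bottom and sides of $Z$. By \eqref{e.forms} and Lemma \ref{l:coeff},
\[
(\cT-\cA)w\lesssim c^f+d_0^{-1}+|a^f|+|b^f|\lesssim\ppo\,d_0^{-1}(H+f).
\]
Thus Lemma \ref{l:DG} applies with $\Gamma=C\ppo/(md_0)$. Combining it with Theorem \ref{t:decay}(a), we get
\[
\Big(\frac{md_0}{\ppo}\Big)^\sigma\lesssim|\{w>0\}|\le\frac2{f_0}\int_Zf\lesssim\frac1{f_0\ppo^{k+\sigma}} .
\]
Hence $d_0^\sigma\ppo^kf_0\lesssim m^{-\sigma}$. Since $d\ge r/2$ on $Q_{r/2}(t_*,x_*)$, the proposition follows.
\end{proof}

For bounded solutions, no lower bound is needed.

\begin{proof}[Proof of Theorem \ref{t:decay}(b)]
Let $N=\sup e^{-\beta t}\pp^kf$, with $\beta>0$ to be chosen. We may assume $N\ge2^{k+1}M_k$. Pick $(t_0,x_0,p_0)$ at which $e^{-\beta t}\pp^kf>3N/4$, and set
\[
v=\frac{e^{-\beta t}\ppo^kf}N,\qquad w=v-\frac12-2^k\Big(|x-x_0|^2+\frac{4|p-p_0|^2}{\ppo^2}\Big).
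\]
On $Z=[0,t_0]\times\overline{B_1(x_0)}\times\overline{B_{\ppo/2}(p_0)}$ we have $v\le2^k$, and $v\le1/2$ at $t=0$. So $w\le0$ on the bottom and sides of $Z$, while $w(t_0,x_0,p_0)>1/4$. Where $w>0$, we have $v>1/2$. There, Lemma \ref{l:coeff} and $f\le K$ give
\[
(\cT-\cA)w\le C_2(1+M_f)-\beta/2,
\]
with $C_2$ admissible and independent of $\beta$ and $p_0$. With $\beta=4C_2$, the right side is at most $C_2H\one_{\{M_f\ge1\}}$. Lemma \ref{l:DG} with $\Gamma=C\ppo$ and Theorem \ref{t:decay}(a) now yield
\[
\ppo^{-\sigma}\lesssim|\{w>0\}|\le\frac{2\ppo^k}N\int_Zf\lesssim\frac{\ppo^{-\sigma}}N .
\]
Therefore $N\lesssim1$.
\end{proof}

\section{Lower bounds and proof of higher regularity}\label{s:lower}

The next lemma carries a lower bound along a characteristic and then spreads it in momentum. It is essential that the time step $\tau_r$ does not depend on the size $\delta$ of the lower bound, since this is what allows us to reach time $T$.

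\begin{lemma}\label{l:step}
For each $r\in(0,1)$ there is an admissible $\tau_r\in(0,\frac12]$, depending on $r$ but not on $\delta$, such that the following holds. Let $0<\tau\le\tau_r$, $t_0+\tau\le T$, and $|p_0|\le1/r$. If $f(t_0,\cdot,\cdot)\ge\delta>0$ on $B_{r\tau}(x_0)\times B_r(p_0)$, then
\[
f(t_0+\tau,x_0+\tau\hat p_0,p)\ge\delta'\qquad\text{for }|p|\le2/r,
\]
where $\delta'>0$ is admissible and depends on $\delta$, $r$, and a lower bound for $\tau$.
\end{lemma}

\begin{proof}
{\bf Step one: transport.}
Let $\psi\in C_c^\infty(B_1)$ satisfy $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$. Put
\[
\varphi=\psi\Big(\frac{x-x_0-(t-t_0)\hat p}{r\tau}\Big)\psi\Big(\frac{p-p_0}r\Big),\qquad w=\varphi-\frac f\delta-\beta(t-t_0),
\]
on $Z=[t_0,t_0+\tau]\times\overline{B_1(x_0)}\times\overline{B_r(p_0)}$. Then $w\le0$ on the bottom and sides of $Z$. Moreover, $\cT\varphi=0$ and $|\nabla\varphi|+|D^2\varphi|\lesssim r^{-2}$. Since $(\cT-\cA)f=c^ff\ge0$, Lemma \ref{l:coeff} gives
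\[
(\cT-\cA)w\le C_r(1+M_f)-\beta\le C_rH\one_{\{M_f\ge1\}}
\]
for $\beta=2C_r$. So Lemma \ref{l:DG} applies with $\Gamma$ independent of $\delta$ and $\tau$. As $|Z|\lesssim\tau$, we can choose $\tau_r$ so small that $w\le1/4$ and $\beta\tau\le1/4$. Then $f\ge\delta/2$ wherever $\varphi=1$.

Write $(t_1,x_1)=(t_0+\tau,x_0+\tau\hat p_0)$ and fix $0<\eps\le r\tau/8$. Since $|\hat p-\hat p_0|\le|p-p_0|$, we have shown that
\begin{equation}\label{e.tube}
f\ge\delta/2\qquad\text{on }Q_\eps(t_1,x_1)\times B_{r/4}(p_0).
\end{equation}

\medskip\noindent{\bf Step two: diffusion.}
By \eqref{e.tube}, $M_f\gtrsim\delta r^3$ on $Q_\eps(t_1,x_1)$. Proposition \ref{p:upper} then bounds $H$ on the cone
\[
\mathcal C=\{(t,x):|x-x_1|\le t_1-t\le\eps/2\}.
\]
By Lemma \ref{l:coeff}, $a^f$ and $b^f$ are bounded and $a^f$ is uniformly elliptic on $\mathcal C\times\overline{B_{4/r}(p_0)}$. The constants may now depend on $\delta$ and $\eps$.

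Let $\varrho(t)$ be the affine function with $\varrho(t_1-\eps/2)=r/4$ and $\varrho(t_1)=4/r$, and set
\[
\zeta=1-\frac{|p-p_0|^2}{\varrho(t)^2},\qquad g=\frac\delta2\,e^{-\beta'(t-t_1+\eps/2)}\zeta_+^2 .
\]
Where $\zeta>0$, we have $|\nabla\zeta|^2=4(1-\zeta)/\varrho^2$. Hence $(\cT-\cA)g$ is at most a positive multiple of
\[
-\beta'\zeta^2+C\zeta-C^{-1}(1-\zeta),
\]
which is negative for all $\zeta\in(0,1]$ once $\beta'$ is large.

Suppose that $f-g$ has a negative minimum on $\mathcal C\times\overline{B_{4/r}(p_0)}$. At the minimum point $\zeta>0$, so $p$ is interior and $\cA(f-g)\ge0$. By \eqref{e.tube}, the point is not on the base of the cone. Since $|\hat p|<1$, the backward characteristic from it stays in $\mathcal C$ for a short time, so $\cT(f-g)\le0$. This contradicts $(\cT-\cA)(f-g)>0$. Therefore $f\ge g$. At $(t_1,x_1)$ we have $\zeta\ge7/16$ for $|p|\le2/r$, and the lemma follows.
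\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vacuum}]
We begin with (b). Choose $r<\min\{r_0,1/R,r_0/(8T)\}$, and then an integer $n$ with $T/n\le\min\{\tau_r,r_0/16\}$. Fix $t\in[\tau/2,T]$ and let $\tau'=t/n$. We claim that, for $j=1,\dots,n$, there are admissible $\delta_j>0$ such that
\[
f(j\tau',x,p)\ge\delta_j\qquad\text{for }|p|\le2/r,\quad |x-x_*|\le\rho_j:=r_0-2\tau'+(j-1)(1-2r)\tau' .
\]
(We may assume $r<1/2$, so that $\rho_j$ is increasing.) For $j=1$, apply Lemma \ref{l:step} with $p_0=p_*$ and $x_0=x-\tau'\hat p_*$.

Suppose the claim holds for some $j<n$, and let $|x-x_*|\le\rho_{j+1}$. The velocities $\hat p_0$ with $|p_0|\le1/r$ fill a ball of radius $(1+r^2)^{-1/2}\ge1-r$. We can therefore choose such a $p_0$ with $|x-\tau'\hat p_0-x_*|\le\rho_j-r\tau'$. Lemma \ref{l:step} then applies with $t_0=j\tau'$ and $x_0=x-\tau'\hat p_0$, and the claim follows for $j+1$.

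Since $\rho_n\ge t+r_0-3\tau'-2rT\ge t+r_0/2$, we have proved that $f\gtrsim1$ on
\[
\{\tau/2\le t\le T,\quad |x-x_*|\le t+r_0/2,\quad |p|\le R\}.
\]
This contains the lower bound in (b). It also shows that $M_f\gtrsim1$ on $Q_{r'}(t,x)$ whenever $t\ge\tau$ and $|x-x_*|\le t$, where $r'=\min\{\tau/2,r_0/4\}$. The upper bound now follows from Proposition \ref{p:upper}.

We turn to (a). If $\dist(x,\{M_{\fin}>0\})<t$, then by continuity $\fin$ has a core at some $x_*$ with $|x-x_*|<t$. By (b), $f(t,x,\cdot)>0$ everywhere. Otherwise $M_{\fin}=0$ on $B_t(x)$. Then \eqref{e.cone} shows that $f(t',\cdot,\cdot)=0$ on $B_{t-t'}(x)\times\R^3$ for all $t'<t$, and $f(t,x,\cdot)=0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\tau'=(\rho+\tau)/2$. We claim that, for every $k$,
\[
M_f\gtrsim1\quad\text{and}\quad\pp^kf\lesssim1\qquad\text{for }\tau'\le t\le T .
\]
Under (i), each $(t,x)$ with $t\ge\tau'>\rho$ satisfies $|x-x_*|\le t$ for some point $x_*$ at which $\fin$ has a $(\delta,r_0)$-core, so the claim follows from Theorem \ref{t:vacuum}(b). Under (ii), it follows from Proposition \ref{p:upper}. Thus $f$ satisfies \eqref{e.old} on $[\tau',T]$, and $f(\tau')$ satisfies \eqref{e.data}, all with admissible constants. Proposition \ref{p:HSTT}, applied with initial time $\tau'$, completes the proof.
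\end{proof}

\end{document}
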